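\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{xspace}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Gm}{\ensuremath{\mathcal{G}^-}\xspace}
\newcommand{\new}{\reflectbox{\ensuremath{\mathsf{N}}}}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ent}{\mathrel{{:}-}}
\newcommand{\fr}{\mathbin{\#}}
\newcommand{\fresh}{\mathit{fresh}}
\newcommand{\defR}{\mathit{def}\mathcal{R}}
\newcommand{\nablaR}{\nabla\mathcal{R}}
\newcommand{\existsR}{\exists\mathcal{R}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;{#1}}

\title{Relating Nominal and Higher-order Specifications\\
  by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gacek translated $\alpha$Prolog, a logic programming language based on
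nominal abstract syntax, into \Gm, a language based on higher-order
abstract syntax, and showed that the translation preserves and reflects
provability. We give a short and complete proof of this theorem. Once
changes of bound names are disregarded, a goal and its translation are
concluded by the same rule from the same premises. A single induction
therefore gives both directions, and backchaining, the hard case of the
original proof, becomes no harder than existential quantification. We
also show that the published statement needs a condition on the list of
names that parametrizes the translation. This condition excludes no
program and no goal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Specifications of systems with binding are commonly written in one of
two styles. The nominal style \cite{gabbay02,pitts03}, realized in
$\alpha$Prolog \cite{cheney08}, works with names, swapping, freshness,
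and the $\new$-quantifier. The higher-order style \cite{pfenning88}
works with $\lambda$-terms and, in logics such as $\mathcal{G}$
\cite{gacek08}, with the $\nabla$-quantifier \cite{tiu06}. Gacek
\cite{gacek10} connected the two by translating $\alpha$Prolog into a
fragment \Gm of $\mathcal{G}$. His main result, Theorem~6 of that paper,
says that a goal is provable exactly when its translation is.

Gacek's proof, the only one we know of, uses four lemmas and a separate
induction on derivations for each direction, the second with an inner
induction on goals. In both directions the backchaining case is
described as more complex than the others and is left out. In this
paper we prove the theorem, with all its cases, from two lemmas and one
induction.

An example shows why the two directions can be treated together.
Consider the following clause and its translation.
\begin{align*}
&\new a.\forall E.[\mathit{open}(\langle a\rangle E, a, E) \ent \top]\\
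&\forall E.[(\nabla a.\,\mathit{open}\ (\lambda a.E\,a)\ a\ (E\,a))
  \triangleq \top]
\end{align*}
To derive $\mathit{open}(\langle c\rangle \mathit{var}(c), b,
\mathit{var}(b))$, $\alpha$Prolog applies a permutation to the first
clause, while \Gm picks a nominal constant for the $\nabla$ in the
second. Either step just rewrites the clause with the bound name $b$ in
place of $a$. It remains to choose $E$. The first language takes
$\mathit{var}(b)$ and the second takes $\lambda b.\mathit{var}\ b$. The
second must choose a term that does not contain $b$, and such terms are
exactly the abstractions over $b$ of the choices open to the first. So
the two rules have the same instances. The same holds for the other
rules, except those for $\new$ and $\nabla$, which only rename. If we do
not count these, the two languages have proofs of equal height, and no
inner induction is needed.

One correction is necessary. The translation of a goal takes a list of
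names as a parameter, and the theorem is printed for an arbitrary list.
In that form it is false in both directions
(Section~\ref{sec:examples}). Gacek's description of the translation
presumes that variables are raised over the names they may depend on.
We require only that the list contain the free names that are abstracted
or swapped above a variable.

The ingredients of our proof are known; the saving comes from comparing
rules instead of transforming derivations. Raising is due to Miller
\cite{miller92}. It has been used to relate nominal terms to
$\lambda$-terms by Urban, Pitts, and Gabbay \cite{urban04}, by Levy and
Villaret \cite{levy12}, and by Dowek, Gabbay, and Mulligan
\cite{dowek10}. Our condition on the list is a simple relative of the
capturable atoms of \cite{dowek10} and the capture typing of Dowek and
Gabbay \cite{dowek12}. Our Lemma~\ref{lem:ground} is a standard adequacy
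result that contains Gacek's Lemmas~2 and~3, and our
Lemma~\ref{lem:raise} develops the splitting of a substitution in his
case for $\exists$. We prove both lemmas here.

Sections~\ref{sec:aprolog} and~\ref{sec:g} recall the two languages as
they are presented in \cite{gacek10}. Section~\ref{sec:translation}
gives the translation and the proof, and Section~\ref{sec:conc}
concludes.

\section{$\alpha$Prolog}
\label{sec:aprolog}

Terms, goals, and program clauses have the following forms, where $a$
and $b$ are names and $X$ is a variable.
\begin{align*}
t,u &::= a \mid X \mid f(\vec t) \mid (a\ b)\cdot t \mid
  \langle a\rangle t\\
G,H &::= \top \mid p(\vec t) \mid a \fr t \mid t \approx u \mid
  G\land H \mid G\lor H \mid \exists X.G \mid \new a.G\\
D &::= \new\vec a.\forall\vec X.[p(\vec t) \ent G]
\end{align*}
Everything is well-typed. A type is a name type $\nu$, a data type, or
an abstraction type $\langle\nu\rangle\tau$. Each name type has
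infinitely many names, and function symbols return data types
\cite{cheney08}. The quantifiers are binders: we identify expressions
that differ in the choice of quantified names and variables, and
substitution avoids capture by quantifiers. A name-abstraction $\langle
a\rangle t$ is not a binder, so $(\langle a\rangle X)[a/X] = \langle
a\rangle a$. An expression is \emph{ground} if it has no free variables.
A program $\Delta$ is a set of clauses with no free variables and no
free names.

For a finite, type-preserving permutation $\pi$ of names, $\pi.e$
renames every name in $e$ and leaves variables alone. In a ground term,
a swapping $(a\ b)\cdot t$ is evaluated by exchanging $a$ and $b$ in
$t$. Freshness and equality of evaluated ground terms are the least
relations such that, for $a \neq b$,
\[
\begin{array}{l@{\qquad\quad}l}
a \fr b & a \approx a\\
a \fr f(\vec t) \text{ if } a \fr t_i \text{ for all } i &
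  f(\vec t)\approx f(\vec u) \text{ if } t_i \approx u_i
  \text{ for all } i\\
a \fr \langle a\rangle t &
  \langle a\rangle t\approx\langle a\rangle u \text{ if } t\approx u\\
a \fr \langle b\rangle t \text{ if } a \fr t &
  \langle a\rangle t\approx\langle b\rangle u \text{ if } a \fr u
  \text{ and } t\approx (a\ b)\cdot u.
\end{array}
\]
We write $\models a \fr t$ and $\models t\approx u$ when they hold.
Figure~\ref{fig:aprolog} gives the rules for proving ground goals.

\begin{figure}[t]
\begin{gather*}
\rl{\textsc{true}}{}{\Delta\Lra\top}\qquad
\rl{\textsc{fresh}}{\models a\fr t}{\Delta\Lra a\fr t}\qquad
\rl{\textsc{equal}}{\models t\approx u}{\Delta\Lra t\approx u}\\[6pt]
\rl{\textsc{and}}{\Delta\Lra G_1\quad\Delta\Lra G_2}
  {\Delta\Lra G_1\land G_2}\qquad
\rl{\textsc{or}}{\Delta\Lra G_i}{\Delta\Lra G_1\lor G_2}\\[6pt]
\rl{\textsc{exists}}{\Delta\Lra G[t/X]}{\Delta\Lra\exists X.G}\qquad
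\rl{\textsc{new}}{\Delta\Lra G}{\Delta\Lra\new a.G}\qquad
\rl{\textsc{backchain}}{\Delta\Lra\pi.(H\theta)}{\Delta\Lra p(\vec t)}
\end{gather*}
\caption{The rules of $\alpha$Prolog. In \textsc{exists}, $t$ is ground.
In \textsc{backchain}, $\new\vec b.\forall\vec X.[p(\vec u)\ent H]$ is
in $\Delta$, $\theta$ is a ground substitution for $\vec X$, and
$\models\vec t\approx\pi.(\vec u\theta)$.}
\label{fig:aprolog}
\end{figure}

The \emph{height} of a proof is the largest number of rules on a branch,
not counting \textsc{new}. We write $\Delta\Lra_n G$ if there is a proof
of height at most $n$. Neither the rules nor $\Delta$ single out any
name, so permuting the names in a proof gives a proof of the same
height. This property is called \emph{equivariance}. The possible
premises of \textsc{new} for the conclusion $\new a.G$ are $G$ and
certain renamings $(a\ b).G$ of it. Hence
\begin{equation}
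\label{eq:new}
\Delta\Lra_n \new a.G \quad\text{iff}\quad \Delta\Lra_n G .
\end{equation}
This is the familiar ``some/any'' property of $\new$ \cite{gabbay02}.

\section{The Logic \Gm}
\label{sec:g}

The terms $M,N$ of \Gm are simply typed $\lambda$-terms, taken up to
$\alpha\beta\eta$-conversion, over ordinary constants and \emph{nominal
constants}. The support $\supp(M)$ is the set of nominal constants in
the normal form of $M$, and the support of a substitution is the union
of the supports of its values. A \emph{closed} term has no free
variables but may have nonempty support. Formulas and definitional
clauses have the forms
\[
B,C ::= \top \mid p\ \vec M \mid M = N \mid B\land C \mid B\lor C \mid
\exists x.B \mid \nabla z.B
\qquad\qquad
\forall\vec x.[(\nabla\vec z.\,p\ \vec N)\triangleq B].
\]
In a clause, the head $\nabla\vec z.\,p\ \vec N$ and the body $B$ have
empty support and free variables among $\vec x$. Figure~\ref{fig:g}
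gives the rules for proving closed formulas from a set of clauses.

\begin{figure}[t]
\begin{gather*}
\rl{\top\mathcal R}{}{\lra\top}\qquad
\rl{{=}\mathcal R}{}{\lra M=M}\qquad
\rl{{\land}\mathcal R}{\lra B_1\quad\lra B_2}{\lra B_1\land B_2}\qquad
\rl{{\lor}\mathcal R}{\lra B_i}{\lra B_1\lor B_2}\\[6pt]
\rl{\existsR}{\lra B[M/x]}{\lra\exists x.B}\qquad
\rl{\nablaR}{\lra B[a/z]}{\lra\nabla z.B}\qquad
\rl{\defR}{\lra B\rho}{\lra p\ \vec M}
\end{gather*}
\caption{The rules of \Gm. In $\existsR$, $M$ is closed. In $\nablaR$,
$a\notin\supp(B)$. In $\defR$, $\forall\vec x.[(\nabla\vec z.\,p\ \vec
N)\triangleq B]$ is a clause, $\vec b$ are distinct nominal constants,
$\rho$ is a closed substitution for $\vec x$ with support disjoint from
$\vec b$, and $\vec M=\vec N[\vec b/\vec z]\rho$.}
\label{fig:g}
\end{figure}

For a nominal constant $a$, we write $\lambda a.M$ and $\nabla a.B$ for
the result of replacing $a$ by a new variable and binding that variable.
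We write $(a\ b)\cdot M$ for $M$ with $a$ and $b$ exchanged. We always
include a reserved predicate defined by $\forall x.[(\nabla z.\,\fresh\
z\ x)\triangleq\top]$. Thus $\fresh\ a\ M$ is provable exactly when
$a\notin\supp(M)$, and we treat its two-step proof as an axiom.

Height is defined as before, not counting $\nablaR$, and $\lra_n B$
means that $B$ has a proof of height at most $n$. Proofs are again
equivariant. The possible premises of $\nablaR$ for the conclusion
$\nabla a.B$ are $B$ and certain renamings $(a\ b)\cdot B$ of it. Hence
\begin{equation}
\label{eq:nabla}
\lra_n\nabla a.B \quad\text{iff}\quad \lra_n B .
\end{equation}

\section{The Translation}
\label{sec:translation}

The signature of the target is the translation of the signature of the
source. Names become the nominal constants, function and predicate
symbols become constants, and the type $\langle\nu\rangle\tau$ becomes
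$\nu\to\tau$. Gacek's translation $\phi$ is shown in
Figure~\ref{fig:translation}. For goals it carries a list $\vec a$ of
distinct names. Each quantified variable $X$ is \emph{raised}, that is,
replaced by $X\,\vec a$ with $X$ now of function type. We write
$\phi(\Delta)$ for the translated clauses together with the clause for
$\fresh$.

\begin{figure}[t]
\begin{gather*}
\phi(a)=a\qquad \phi(X\,\vec a)=X\,\vec a\qquad
\phi(f(\vec t))=f\ \phi(\vec t)\\
\phi((a\ b)\cdot t)=(a\ b)\cdot\phi(t)\qquad
\phi(\langle a\rangle t)=\lambda a.\phi(t)
\end{gather*}
\begin{align*}
\phi_{\vec a}(\top)&=\top &
\phi_{\vec a}(G\land H)&=\phi_{\vec a}(G)\land\phi_{\vec a}(H)\\
\phi_{\vec a}(p(\vec t))&=\nabla\vec a.\,p\ \phi(\vec t) &
\phi_{\vec a}(G\lor H)&=\phi_{\vec a}(G)\lor\phi_{\vec a}(H)\\
\phi_{\vec a}(b\fr t)&=\nabla\vec a.\,\fresh\ b\ \phi(t) &
\phi_{\vec a}(\exists X.G)&=\exists X.\phi_{\vec a}(G[X\,\vec a/X])\\
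\phi_{\vec a}(t\approx u)&=\nabla\vec a.\,(\phi(t)=\phi(u)) &
\phi_{\vec a}(\new b.G)&=\phi_{\vec ab}(G)\quad(b\notin\vec a)
\end{align*}
\[
\phi(\new\vec a.\forall\vec X.[p(\vec u)\ent H])=
\forall\vec X.[(\nabla\vec a.\,p\ \phi(\vec u\sigma))\triangleq
\phi_{\vec a}(H\sigma)]
\qquad \sigma=\{X\,\vec a/X\mid X\in\vec X\}
\]
\caption{The translation of \cite{gacek10}}
\label{fig:translation}
\end{figure}

Two facts can be read off the figure. First, no name of $\vec a$ is in
the support of $\phi_{\vec a}(G)$. Second, the translation commutes with
permutations. It is therefore unaffected by evaluating the swappings of
a ground term, and by renaming the $\new$-bound names of a goal or
clause.

\subsection{Examples}
\label{sec:examples}

The list $\vec a$ cannot be arbitrary. Let $c$ be any name outside $\vec
a$, let $b\neq c$ be a name of the same type, and consider two ground
goals.
\begin{align*}
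G_1&=\exists X.\,\langle c\rangle X\approx\langle b\rangle b &
\phi_{\vec a}(G_1)&=\exists X.\nabla\vec a.\,
  (\lambda z.X\,\vec a=\lambda z.z)\\
G_2&=\exists X.\,\langle c\rangle X\approx\langle b\rangle c &
\phi_{\vec a}(G_2)&=\exists X.\nabla\vec a.\,
  (\lambda z.X\,\vec a=\lambda z.c)
\end{align*}
The goal $G_1$ is provable with $c$ for $X$. Its translation is not,
since a value for $X$ cannot mention $z$. The goal $G_2$ is not
provable, since that would require $\models c\fr c$. Its translation is
provable with $\lambda\vec a.c$ for $X$. Swappings cause the same
problem: $\exists X.(X\approx c\land(b\ c)\cdot X\approx c)$ is not
provable, but $\lambda\vec a.c$ is a witness for its translation. Thus
both directions of Theorem~6 of \cite{gacek10} fail as printed. The
fault lies in Lemma~4 there, the equation
$\phi(t\theta)=\phi(t)\phi(\theta)$, which fails for $t=\langle c\rangle
X$ and $\theta=[c/X]$.

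We say that $\vec a$ \emph{covers} a term or goal if, in each subterm
$\langle b\rangle t$ or $(b\ c)\cdot t$ where $t$ contains a variable,
the displayed names are in $\vec a$ or are $\new$-bound. Any list
containing the free names of an expression covers it. In particular, the
names $\vec b$ of a clause $\new\vec b.\forall\vec X.[p(\vec u)\ent H]$
cover $\vec u$ and $H$. Every list covers a goal that has no free names
or no variables. Covering is preserved by ground substitution and by
passing to immediate subgoals, provided we add $b$ to the list when
passing under $\new b$.

\subsection{Correctness}

The first lemma matches the terms of the two languages and the second
matches their substitutions. The theorem then matches their rules.

\begin{lemma}
\label{lem:ground}
Let $t$ and $u$ be ground terms of the same type.
\begin{enumerate}
\item[(a)] $\models a\fr t$ if and only if $a\notin\supp(\phi(t))$.
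\item[(b)] $\models t\approx u$ if and only if $\phi(t)=\phi(u)$.
\item[(c)] Every closed \Gm term of a translated type is the image under
  $\phi$ of a ground term.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that all swappings are evaluated. Then $\phi(t)$ and
$\phi(u)$ are in long normal form, and (a) and (b) follow by induction
on $t$. Names and function symbols are immediate. For abstractions, (a)
uses $\supp(\lambda b.M)=\supp(M)\setminus\{b\}$. Part (b) uses (a), the
fact that $\lambda a.M=\lambda a.N$ iff $M=N$, and, for $a\neq b$,
\[
\lambda a.M=\lambda b.N \quad\text{iff}\quad
a\notin\supp(N)\text{ and }M=(a\ b)\cdot N.
\]
From right to left this is $\alpha$-conversion. From left to right,
compare supports and apply both sides to $a$.

Part (c) is by induction on the size of the long normal form. At a base
type the term is a name, or a function symbol applied to smaller closed
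terms. At type $\nu\to\tau$ it is $\lambda a.M$ for a fresh $a$ and a
smaller closed $M$, and $M=\phi(t)$ gives $\lambda a.M=\phi(\langle
a\rangle t)$.
\end{proof}

\begin{lemma}
\label{lem:raise}
Let $\vec a$ be distinct names and let $\sigma=\{X\,\vec a/X\mid
X\in\vec X\}$. For a ground substitution $\theta$ for $\vec X$, put
$\hat\theta=\{\lambda\vec a.\phi(X\theta)/X\mid X\in\vec X\}$.
\begin{enumerate}
\item[(a)] The substitutions $\hat\theta$ are exactly the closed
  substitutions for the raised variables $\vec X$ whose support is
  disjoint from $\vec a$.
\item[(b)] If $t$ and $G$ are covered by $\vec a$ and have free
  variables among $\vec X$, then
  \[
  \phi(t\sigma)\hat\theta=\phi(t\theta) \qquad\text{and}\qquad
  \phi_{\vec a}(G\sigma)\hat\theta=\phi_{\vec a}(G\theta).
  \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each $\hat\theta$ is closed and avoids $\vec a$. Conversely, let $M$
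be a closed term of raised type that avoids $\vec a$. By
Lemma~\ref{lem:ground}(c), $M\,\vec a=\phi(t)$ for some ground $t$, so
$M=\lambda\vec a.M\,\vec a=\lambda\vec a.\phi(t)$.

(b) Rename the bound names and variables of $G$ apart from $\vec a$,
$\vec X$, and $\theta$. The translations on the two sides follow the
same recursion over $t$ or $G$. We check that $\hat\theta$ takes each
intermediate result on the left to the one on the right. A subexpression
without variables from $\vec X$ gives the same result on both sides, and
$\hat\theta$ does not affect it. At $X\in\vec X$ we have $(X\,\vec
a)\hat\theta=\phi(X\theta)$. Every other step applies to earlier results
a constant, a connective, an $\exists$, or one of the operations
$\lambda b$, $\nabla b$, and $(b\ c)\cdot{}$. By covering, the names in
these operations are in $\vec a$ or are $\new$-bound, so they lie
outside the support of $\hat\theta$. Each such step therefore commutes
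with $\hat\theta$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\Delta$ be a program, $G$ a ground goal, and $\vec a$ a list of
distinct names that covers $G$. Then $\Delta\Lra G$ is provable if and
only if $\lra\phi_{\vec a}(G)$ is provable from $\phi(\Delta)$. In fact,
for every $n$,
\[
\Delta\Lra_n G \quad\text{iff}\quad \lra_n\phi_{\vec a}(G).
\]
\end{theorem}
\begin{proof}
We use induction on $n$, for all $G$ and $\vec a$ at once. No proof has
height $0$, so let $n>0$. By~\eqref{eq:new} and the equation $\phi_{\vec
a}(\new b.H)=\phi_{\vec ab}(H)$, we may move all leading
$\new$-quantifiers of $G$ into the list. If $G$ is then a freshness,
equality, or predicate goal, \eqref{eq:nabla} lets us drop the prefix
$\nabla\vec a$ from its translation. Now only one rule can apply on each
side. It suffices to show that the premises available in \Gm are the
translations, under covering lists, of the premises available in
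$\alpha$Prolog, since the induction hypothesis applies to these.

For $\top$, $b\fr t$, and $t\approx u$, both rules are axioms, and their
conditions agree by Lemma~\ref{lem:ground}. For $\land$ and $\lor$ the
claim is the definition of $\phi_{\vec a}$.

Let $G=\exists X.H$. The premises of \textsc{exists} are the goals
$H\theta$, and those of $\existsR$ are the formulas $\phi_{\vec
a}(H\sigma)\rho$. Here $\sigma=[X\,\vec a/X]$, and $\theta$ and $\rho$
range over ground and closed substitutions for $X$. We may restrict
$\rho$ to avoid $\vec a$: exchanging $\vec a$ with fresh names achieves
this, fixes $\phi_{\vec a}(H\sigma)$, and preserves height by
equivariance. By Lemma~\ref{lem:raise}, $\rho$ then ranges over the
$\hat\theta$, and the premises are exactly the formulas $\phi_{\vec
a}(H\theta)$.

Let $G=p(\vec t)$. A clause has no free names, so applying $\pi$ to it
only changes its bound names. As $\pi.(e\theta)=(\pi.e)(\pi.\theta)$, we
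can absorb the permutation in \textsc{backchain} into $\theta$ and the
way the clause is written. Likewise, if $\defR$ picks the constants
$\vec b$, we can write the source clause with $\vec b$ as its bound
names. So both rules choose a clause of $\Delta$ and a way $\new\vec
b.\forall\vec X.[p(\vec u)\ent H]$ of writing it. With $\sigma$ raising
$\vec X$ over $\vec b$, they continue as follows.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
 & \text{choice} & \text{condition} & \text{premise}\\[2pt]
\textsc{backchain} & \theta\text{ ground} &
  \models\vec t\approx\vec u\theta & H\theta\\[2pt]
\defR & \rho\text{ closed, avoiding }\vec b &
  \phi(\vec t)=\phi(\vec u\sigma)\rho & \phi_{\vec b}(H\sigma)\rho
\end{array}
\]
By Lemma~\ref{lem:raise} for the list $\vec b$, the substitution $\rho$
ranges over the $\hat\theta$, and the second row has condition
$\phi(\vec t)=\phi(\vec u\theta)$ and premise $\phi_{\vec b}(H\theta)$.
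The two conditions agree by Lemma~\ref{lem:ground}(b), and $\vec b$
covers $H\theta$.
\end{proof}

The theorem applies to every program and every ground goal. If a given
list does not cover $G$, it suffices to append the free names of $G$
that it lacks.

\subsection{Extending the translation}

Gacek's theorem concerns the language above, but he also indicates an
extension to full $\alpha$Prolog, where any term of name type may stand
in the name positions of $a\fr t$, $(a\ b)\cdot t$, and $\langle
a\rangle t$. Our proof carries over with additional axiom cases.

Working from the inside out, each swapping or abstraction $s$ that uses
this freedom is replaced by a new variable $Y$, and a constraint
$Y\mathrel{\dot\approx}s$, read as an equality, is conjoined. The
variable is quantified by $\exists$ around the atomic goal, or by the
$\forall$ of the clause if $s$ is in the head. This preserves
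provability. Indeed, the constraint gives $Y$ and $s$ the same image
under $\phi$ in every ground instance, and by Lemma~\ref{lem:ground} the
side conditions of the rules depend only on these images.

The goals $u\fr t$, $r\mathrel{\dot\approx}(u_1\ u_2)\cdot t$, and
$r\mathrel{\dot\approx}\langle u\rangle t$ are then translated like the
atoms $\fresh(u,t)$, $\mathit{swap}(u_1,u_2,t,r)$, and
$\mathit{abst}(u,t,r)$, using the clauses
\begin{align*}
&\forall E.[(\nabla x,y.\,\mathit{swap}\ x\ y\ (E\,x\,y)\ (E\,y\,x))
  \triangleq\top]\\
&\forall E.[(\nabla x.\,\mathit{swap}\ x\ x\ (E\,x)\ (E\,x))
  \triangleq\top]\\
&\forall E.[(\nabla x.\,\mathit{abst}\ x\ (E\,x)\ (\lambda x.E\,x))
  \triangleq\top].
\end{align*}
For distinct $\vec b$, the only $E$ avoiding $\vec b$ with $E\,\vec b=M$
is $\lambda\vec b.M$. So $\mathit{swap}\ a\ b\ M\ N$ is provable exactly
when $N=(a\ b)\cdot M$, and $\mathit{abst}\ a\ M\ N$ exactly when
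$N=\lambda a.M$. Ground terms of name type evaluate to names, so by
Lemma~\ref{lem:ground} these are the conditions under which the ground
constraints hold. We treat these proofs as axioms, as we did for
$\fresh$. Lemma~\ref{lem:raise} and Theorem~\ref{thm:main} then hold for
the transformed program and goal, with the same proofs.

\section{Conclusions and Future Work}
\label{sec:conc}

The correctness of Gacek's translation reduces to one fact about
raising: the substitutions that avoid a list of names are exactly the
raised forms of the substitutions of $\alpha$Prolog. The permutation in
\textsc{backchain} and the choice of constants in $\defR$ are both
changes of bound names. With these observations the rules of the two
languages line up, and one induction gives soundness, completeness, and
the preservation of height.

We have considered only the rules of \Gm. The full logic $\mathcal{G}$
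also reasons about definitions by case analysis and induction. It would
be worth asking whether the same matching of rule instances transfers
such reasoning between a nominal specification and its translation.

\end{document}
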